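\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\NAE}{\mathbf{NAE}}
\newcommand{\CF}{\mathbf{CF}}
\newcommand{\LO}{\mathbf{LO}}
\newcommand{\ODD}{\mathbf{ODD}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RE}{\mathsf{RE}}
\DeclareMathOperator{\QPCSP}{QPCSP}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\sel}{sel}
\DeclareMathOperator{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Undecidability of approximate hypergraph colouring\\ with entangled provers}
\author{Claude}
\date{Autonomous unpublished manuscript}

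\begin{document}
\maketitle

\begin{abstract}
We prove that the quantum chromatic number of a uniform hypergraph with edges of size at least three cannot be approximated by any algorithm, to within any function of its value.

Firstly, for all $r\geq3$ and $c\geq2$, it is $\RE$-hard to distinguish $r$-uniform hypergraphs that have a quantum $2$-colouring from those whose quantum $c$-colouring game has value below $1$. This is the entangled counterpart of the theorem of Dinur, Regev, and Smyth.

Secondly, the same holds for conflict-free colourings in every case that is classically NP-hard, and for linearly-ordered colourings with at least four colours and edges of size at least four.

Thirdly, using a recent theorem on linear system games, we show that $4$-uniform hypergraphs remain hard under the promise of a quantum $2$-colouring in which every edge has odd weight. The classical version of this problem is solvable in polynomial time.

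All three results come from one reduction, whose analysis is valid in every tracial von Neumann algebra.
\end{abstract}

\section{Introduction}

\paragraph{Colouring with entanglement}
A colouring of a hypergraph is \emph{nonmonochromatic} if every edge receives at least two colours. Two separated provers can be tested on their claim to know such a colouring. Alice is given an edge and must colour it legally. Bob is given a vertex of that edge and must name the colour that Alice gave it. Classical provers can always win only if a colouring exists, but entangled provers may need fewer colours. The least number of colours with which they can always win is the \emph{quantum chromatic number}; see~\cite{CMNSW07} for graphs and~\cite{CM14,ABDZ17} for general constraints.

The exact problem is well understood. Building on $\mathsf{MIP}^*=\RE$~\cite{JNVWY20} and the gadgets of Ji~\cite{Ji13}, Culf and Mastel~\cite{CM24} proved undecidability for the entangled versions of graph $3$-colouring and of NP-complete Boolean constraint satisfaction problems. These include hypergraph $2$-colouring. See~\cite{Culf26,KN26} for recent work on graphs. In all these results, the yes-instances and the no-instances refer to the same number of colours.

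Classically, much more is known. Dinur, Regev, and Smyth~\cite{DRS05} proved that a $2$-colourable $3$-uniform hypergraph is NP-hard to colour with any constant number of colours, and the corresponding statement for $3$-colourable graphs has now been proved~\cite{FMW26}. On the quantum side, Ciardo and Mottet~\cite{CiM26} study the gap between the quantum and the classical chromatic number, and there are hardness results for approximating the \emph{winning probability} of entangled games~\cite{MS25,TV25}. We ask whether the quantum chromatic number itself can be approximated. We know of no earlier hardness result for this question that allows an arbitrary number of additional colours.

\paragraph{Quantum promise CSPs}
A \emph{structure} $\A$ is a finite set $A$ with a relation $R^\A\subseteq A^r$. All our relations are invariant under permuting coordinates. The structures $\NAE^r_k$, $\CF^r_k$, and $\LO^r_k$ have domain $\{0,\dots,k-1\}$. Their tuples are, respectively, those that are not constant, those in which some value occurs exactly once, and those whose largest value occurs exactly once.

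A \emph{tracial algebra} is a von Neumann algebra $\M$ with a faithful normal tracial state $\tau$. A \emph{measurement} is a finite family of projections in $\M$ that sum to $1$. An \emph{$\M$-homomorphism} from an $r$-uniform hypergraph $\HH$ to $\B$ gives every vertex $v$ a measurement $(F_{v,b})_{b\in B}$ such that, for every edge $\{v_1,\dots,v_r\}$, the measurements of its vertices commute and
\[
F_{v_1,b_1}\cdots F_{v_r,b_r}=0\qquad\text{whenever }(b_1,\dots,b_r)\notin R^\B .
\]
We write $\HH\to_q\B$ if $\M$ can be taken finite-dimensional. We write $\HH\to_{qa}\B$ if it can be taken \emph{embeddable}, that is, with a trace-preserving embedding into an ultrapower of the hyperfinite $\mathrm{II}_1$ factor. We write $\HH\to_{qc}\B$ if some $\M$ works. These three conditions correspond to winning the game above with a finite-dimensional strategy, with a limit of such strategies, and with a commuting-operator strategy~\cite{CM14,PS23}. Each implies the next. The least $c$ with $\HH\to_q\NAE^r_c$ is denoted by $\chi_q(\HH)$, and $\chi_{qa}$ and $\chi_{qc}$ are defined likewise.

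The problem $\QPCSP(\A,\B)$ is to distinguish $\HH\to_q\A$ from $\HH\not\to_{qa}\B$. We call it \emph{$\RE$-hard} if some algorithm turns a Turing machine into a hypergraph that is of the first kind if the machine halts and of the second kind otherwise.

\paragraph{Nonmonochromatic colourings}
Our main result is the following.

\begin{restatable}{theorem}{thmnae}\label{thm:nae}
$\QPCSP(\NAE^r_2,\NAE^r_c)$ is $\RE$-hard for all $r\geq3$ and $c\geq2$.
\end{restatable}

It rules out every form of approximation, and it separates the models by an arbitrary number of colours.

\begin{restatable}{corollary}{corapprox}\label{cor:approx}
Let $r\geq3$.
\begin{enumerate}
\item For no function $g$ is there an algorithm that, given an $r$-uniform hypergraph $\HH$, outputs a number between $\chi_q(\HH)$ and $g(\chi_q(\HH))$. The same holds for $\chi_{qa}$.
\item For every $c$ there is an $r$-uniform hypergraph with $\chi_{qc}=2$ and $\chi_{qa}>c$.
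\end{enumerate}
\end{restatable}

\paragraph{Conflict-free and linearly-ordered colourings}
Nakajima, Verwimp, Wrochna, and \v{Z}ivn\'y~\cite{NVWZ25} showed that approximate conflict-free colouring with $r\geq3$ is NP-hard unless $r=4$ and the promise has two colours. They also proved hardness for linearly-ordered colourings. We obtain quantum versions of these results, with one more colour in the linearly-ordered promise.

\begin{restatable}{theorem}{thmcf}\label{thm:cf}
$\QPCSP(\CF^r_k,\CF^r_c)$ is $\RE$-hard for all $r\geq3$ and $2\leq k\leq c$ with $(r,k)\neq(4,2)$. Moreover, $\QPCSP(\LO^r_k,\LO^r_c)$ is $\RE$-hard for all $r\geq4$ and $4\leq k\leq c$.
\end{restatable}

\paragraph{Odd colourings}
The excluded structure $\CF^4_2$ is $\ODD=(\{0,1\},\,x+y+z+w\equiv1\bmod 2)$. Classically, Gaussian elimination finds a $2$-colouring under this promise. With entanglement the exception disappears.

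\begin{restatable}{theorem}{thmodd}\label{thm:odd}
$\QPCSP(\ODD,\NAE^4_c)$, and hence $\QPCSP(\CF^4_2,\CF^4_c)$, is $\RE$-hard for all $c\geq2$.
\end{restatable}

Theorem~\ref{thm:odd} relies on the recent preprint~\cite{LIN26}. No other result in this paper depends on that preprint.

The proofs have two parts. The first is combinatorial and shows that every colouring of a long code singles out a few labels, consistently along chains. For Theorems~\ref{thm:nae} and~\ref{thm:cf} this is the avoiding-set argument of~\cite{NVWZ25}, which we reproduce in the form we need. The second part turns these short lists, which now depend on measurement outcomes, into a nearly perfect quantum strategy. For this we prove a repetition lemma in the style of Feige and Kilian~\cite{FK00}. It only ever conditions on projections that commute with all the measurements used afterwards. The lemma takes the place of entangled parallel repetition~\cite{DSV15} and needs no assumption on the algebra.

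Two limitations should be noted. Our method does not apply to graphs, since it needs any two vertices of a long code to lie in a common edge. Also, our no-instances have value below $1$, but we do not bound this value by a constant independent of the instance.

\section{Preliminaries}

Finitely many commuting measurements have a joint measurement, formed by the products of their projections. Applying a function to the outcome of a measurement gives another measurement. For a nonzero projection $e\in\M$, the \emph{corner} $e\M e$ is a tracial algebra with trace $\tau/\tau(e)$. Corners of embeddable algebras are embeddable. We write $\|P\|_2^2=\tau(P^*P)$.

A \emph{system} $\Phi$ has finitely many Boolean variables and constraints. A constraint $C$ has a nonempty scope $V_C$ and a nonempty set $L_C\subseteq\{0,1\}^{V_C}$ of allowed assignments. An \emph{incidence} is a pair $(C,x)$ with $x\in V_C$. A \emph{strategy} in $\M$ consists of measurements $(P^C_\lambda)_{\lambda\in L_C}$ and $(P^x_b)_{b\in\{0,1\}}$. Put $P^{C,x}=\sum_{\lambda(x)=1}P^C_\lambda$. The \emph{value} of the strategy is
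\[
\E_{(C,x)}\sum_{\lambda}\tau\bigl(P^C_\lambda P^x_{\lambda(x)}\bigr)=1-\E_{(C,x)}\|P^{C,x}-P^x_1\|_2^2 ,
\]
where the incidence is uniformly random. The strategy is \emph{perfect} if its value is $1$, that is, if $P^{C,x}=P^x_1$ for all incidences.

We use $\mathsf{MIP}^*=\RE$ in its synchronous form. A game has finite sets $Q$ of questions and $O$ of answers, a distribution $\mu$ on $Q^2$, and a set of losing quadruples $(q,o,q',o')$. Measurements $(P^q_o)_{o\in O}$ lose with probability $\sum\mu(q,q')\tau(P^q_oP^{q'}_{o'})$, summed over the losing quadruples.

\begin{theorem}[\cite{JNVWY20}; see~\cite{KPS18} for embeddable algebras]\label{thm:mip}
A game with the following properties can be computed from a Turing machine. If the machine halts, some finite-dimensional measurements lose with probability $0$. Otherwise, all measurements in embeddable algebras lose with probability at least $1/2$.
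\end{theorem}

The next lemma is a standard translation to systems (compare~\cite{PS23}).

\begin{lemma}\label{lem:system}
A system $\Phi$ and a rational $\varepsilon\in(0,1]$ with the following properties can be computed from a Turing machine. If the machine halts, $\Phi$ has a perfect finite-dimensional strategy. Otherwise, $\Phi$ has no strategy of value at least $1-\varepsilon$ in an embeddable algebra.
\end{lemma}
\begin{proof}
Take the game from Theorem~\ref{thm:mip} and introduce variables $z_{q,o}$. The constraint $C_q$ says that $z_{q,o}=1$ for exactly one $o$, so its allowed assignments correspond to $O$. For each losing quadruple with $\mu(q,q')>0$, a further constraint forbids $z_{q,o}=z_{q',o'}=1$. Let $m$ be the number of incidences and let $\varepsilon=1/(64m|O|^2)$.

Suppose that some measurements never lose. Then $P^q_oP^{q'}_{o'}=0$ for each such quadruple, as $\tau$ is faithful. These two projections commute, and their joint measurement satisfies the constraint. This gives a perfect strategy.

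Conversely, take a strategy of value at least $1-\varepsilon$ and put $P^q_o=P^{C_q}_o$. Every incidence has $\|P^{C,x}-P^x_1\|_2\leq\sqrt{m\varepsilon}$. Let $C$ be the constraint of a losing quadruple. Then $P^q_o$ and $P^{q'}_{o'}$ are within $2\sqrt{m\varepsilon}$ of $P^{C,z_{q,o}}$ and $P^{C,z_{q',o'}}$ respectively, and the product of the latter two is $0$. Hence $\tau(P^q_oP^{q'}_{o'})=\|P^q_oP^{q'}_{o'}\|_2^2\leq16m\varepsilon$. The game is lost with probability at most $1/4$, so the machine halts.
\end{proof}

A \emph{polymorphism} of $(\A,\B)$ on a finite nonempty set $L$ is a map $f\colon A^L\to B$ such that $(f(X_1),\dots,f(X_r))\in R^\B$ whenever $(X_1(\sigma),\dots,X_r(\sigma))\in R^\A$ for all $\sigma\in L$. Its \emph{minor} along $\pi\colon L\to L'$ is the polymorphism $f^\pi(X)=f(X\circ\pi)$. A \emph{chain} is a sequence of polymorphisms in which each is a minor of the previous one.

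\begin{definition}
An \emph{$(\ell,\gamma)$-selector}, where $0<\gamma\leq1$, gives each polymorphism $f$ on $L$ a probability distribution $\nu_f$ on $L$, with the following property. Every chain of $\ell$ polymorphisms has a member $f$ and a later member $f^\pi$, where $\pi$ is the composite map, such that independent samples $\sigma\sim\nu_f$ and $\sigma'\sim\nu_{f^\pi}$ satisfy $\pi(\sigma)=\sigma'$ with probability at least $\gamma$.
\end{definition}

This is a randomised form of the hardness condition of Brandts, Wrochna, and \v{Z}ivn\'y~\cite{BWZ21}. Finally, we need one consequence of Lov\'asz's theorem~\cite{Lov78}: for $1\leq h\leq n/2$, the disjointness graph on the $h$-subsets of an $n$-set has chromatic number $n-2h+2$.

\begin{lemma}\label{lem:kneser}
If the subsets of a finite set $R$ are coloured with $c$ colours, then there are disjoint $P,Q\subseteq R$ of the same colour with $|R\setminus(P\cup Q)|\leq c$.
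\end{lemma}
\begin{proof}
If $|R|\leq c$, take $P=Q=\varnothing$. Otherwise apply Lov\'asz's theorem with $h=\lceil(|R|-c)/2\rceil$, for which $c-1\leq|R|-2h\leq c$.
\end{proof}

\section{Proofs of hardness}

\subsection{Selectors imply undecidability}

Fix a system $\Phi$ and an integer $K$. A \emph{node} is a $K$-tuple in which each entry is a constraint, a variable, or a blank $*$. We order entries by letting $*$ lie below everything and $x$ below $C$ for each incidence $(C,x)$. Nodes are ordered entrywise by $\preceq$. Put $L_x=\{0,1\}$ and $L_*=\{*\}$, and let $L(t)=\prod_jL_{t_j}$ be the set of \emph{labels} of $t$. For $t'\preceq t$, restricting and forgetting assignments defines a map $\pi_{t,t'}\colon L(t)\to L(t')$.

\begin{definition}
A \emph{decoding} in $\M$ consists of the following data.
\begin{itemize}
\item For every node $t$, a measurement $(E^t_f)_{f\in\FF_t}$, and for every $f\in\FF_t$, a distribution $\nu_f$ on $L(t)$.
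\item For all $t'\preceq t$, a map $f\mapsto f|t'$ from $\FF_t$ to $\FF_{t'}$. These maps respect composition, and $E^{t'}_{f'}=\sum_{f|t'=f'}E^t_f$.
\end{itemize}
The decoding is \emph{$(\ell,\gamma)$-coherent} if for all $t_1\preceq\dots\preceq t_\ell$ and $f\in\FF_{t_\ell}$ there are $i<i'$ such that independent samples $\sigma_i\sim\nu_{f|t_i}$ and $\sigma_{i'}\sim\nu_{f|t_{i'}}$ satisfy $\pi_{t_{i'},t_i}(\sigma_{i'})=\sigma_i$ with probability at least $\gamma$.
\end{definition}

The only commutation available in a decoding is among nodes that lie below a common node. We show that this is enough.

\begin{lemma}\label{lem:repetition}
Let $\beta=\gamma/\ell^2$, $n=\lceil16/(\beta\varepsilon)^2\rceil$, and $K=2n\ell$, where $0<\varepsilon\leq1$. If there is an $(\ell,\gamma)$-coherent decoding in $\M$, then $\Phi$ has a strategy of value at least $1-\varepsilon$ in a corner of $\M$.
\end{lemma}
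\begin{proof}
Choose independent uniform incidences $(C_j,x_j)$ for $j\in[K]$. Let $T=(C_1,\dots,C_K)$ and choose $f\in\FF_T$ with probability $\tau(E^T_f)$. By the definition of a decoding,
\begin{equation}\label{eq:law}
\Pr[f|t=g\mid\text{all incidences}]=\tau(E^t_g)\qquad\text{for every }t\preceq T .
\end{equation}

\emph{Step 1: two layers agree.}
Split $[K]$ into blocks $N_1,\dots,N_\ell$ of size $2n$, and choose independent uniform $n$-subsets $B_i\subseteq N_i$. Let $t_i$ have entry $C_j$ on $N_1\cup\dots\cup N_{i-1}$, entry $x_j$ on $B_i$, and $*$ elsewhere. Then $t_1\preceq\dots\preceq t_\ell\preceq T$. Sample $\sigma_i\sim\nu_{f|t_i}$ independently. By coherence we can fix $i<i'$ such that $\sigma_{i'}$ projects to $\sigma_i$ with probability at least $\beta$.

For $j\in N_i$, let $\lambda_j\in L_{C_j}$ be the $j$-th entry of $\sigma_{i'}$, and let $a_j=\lambda_j(x_j)$. We write $a_I=(a_j)_{j\in I}$. The incidences, $f$, and $\sigma_{i'}$ are jointly independent of $B_i$.

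\emph{Step 2: finding a stable view.}
For disjoint $B,D\subseteq N_i$, let $t(B,D)$ have entry $C_j$ on $N_1\cup\dots\cup N_{i-1}\cup D$, entry $x_j$ on $B$, and $*$ elsewhere. The \emph{view} $s(B,D)$ is the random variable consisting of $t(B,D)$, the variables $(x_j)_{j\in D}$, and the outcome $f|t(B,D)$. For $I\subseteq B$, consider
\[
\E\sum_{\alpha\in\{0,1\}^I}\Pr[a_I=\alpha\mid s(B,D)]^2 .
\]
Let $\Theta(u,v,w)\in[0,1]$ be the average of this quantity over all $I,B,D$ of sizes $u,v,w$. Enlarging $I$ cannot increase the quantity, and refining the view cannot decrease it.

Given $B_i=B$, the label $\sigma_i$ is sampled from $s(B,\varnothing)$ using fresh randomness, and it predicts $a_B$ whenever the two layers agree. So the expectation of $\max_\alpha\Pr[a_B=\alpha\mid s(B,\varnothing)]$, averaged over $B$, is at least $\beta$. By Jensen's inequality $\Theta(n,n,0)\geq\beta^2$. Hence $\Theta(u,n,w)\geq\beta^2$ for all $u,w\leq n$.

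Now choose $u,w\in\{0,\dots,n-1\}$ independently and uniformly. Then choose uniformly disjoint sets $B,D\subseteq N_i$ of sizes $n-1$ and $w$, an index $j\in N_i\setminus(B\cup D)$, and a set $I\subseteq B$ of size $u$. Consider the views
\[
s=s(B,D),\qquad s^+=s(B\cup\{j\},D),\qquad s^{++}=s(B,D\cup\{j\}),
\]
each of which refines the previous one. For $\alpha\in\{0,1\}^I$ and $b\in\{0,1\}$ put
\[
p=\Pr[a_I=\alpha\mid s],\qquad p_b=\Pr[a_I=\alpha,\ a_j=b\mid s^+],\qquad p'=\Pr[a_I=\alpha\mid s^{++}].
\]
Telescoping in $u$ and in $w$, respectively, gives
\begin{align*}
\E\sum_\alpha2p_0p_1&=\E\bigl[\Theta(u,n,w)-\Theta(u+1,n,w)\bigr]\leq1/n,\\
\E\sum_\alpha(p'-p)^2&=\E\bigl[\Theta(u,n-1,w+1)-\Theta(u,n-1,w)\bigr]\leq1/n .
\end{align*}
Since $s^{++}$ refines $s^+$, we have $\E\sum_\alpha p'^2\geq\E\Theta(u,n,w)\geq\beta^2$. Thus $\E\sum_\alpha p^2\geq\beta^2-1/n\geq\beta^2/2$. By the choice of $n$,
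\[
\E\sum_\alpha\bigl(2p_0p_1+(p'-p)^2\bigr)\leq\frac2n\leq\frac{\varepsilon^2}4\E\sum_\alpha p^2 .
\]
We can therefore fix $B,D,j,I$, a value of $s$ of positive probability, and an $\alpha$, such that $p>0$ and
\begin{equation}\label{eq:stable}
\E\bigl[2p_0p_1+(p'-p)^2\mid s\bigr]\leq\varepsilon^2p^2/4 .
\end{equation}

\emph{Step 3: the strategy.}
Let $t$ and $f_0$ be the node and the outcome recorded in $s$, and let $e=E^t_{f_0}$, which is nonzero. Write $t[y]$ for $t$ with its blank $j$-th entry replaced by $y$. From now on all probabilities are conditional on $s$. By~\eqref{eq:law}, the incidence $(C,x)=(C_j,x_j)$ is uniform. Given this incidence, $g=f|t[C]$ takes each value with $g|t=f_0$ with probability $\tau(E^{t[C]}_g)/\tau(e)$. Knowing $s^{++}$ amounts to knowing $(C,x,g)$. Knowing $s^+$ amounts to knowing $(x,g')$, where $g'=g|t[x]$.

Let Bob's answer $b(x,g')$ be a bit that maximises $p_b$. Let Alice's answer be drawn from the law of $\lambda_j$ conditional on $s^{++}$ and on $a_I=\alpha$, or arbitrarily if $p'=0$. This law depends only on $(C,g)$. Indeed, $j\notin I\cup B\cup D\cup B_{i'}$, so given $C_j$ the variable $x_j$ is independent of $(s,g,\lambda_j,a_I)$.

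Let $\eta(C,x,g)\in[0,1]$ be the probability that the two answers disagree on $x$. Then
\[
\E[p'\eta]=\Pr[a_I=\alpha,\ a_j\neq b(x,g')]=\E\min(p_0,p_1).
\]
By~\eqref{eq:stable} and the Cauchy--Schwarz inequality,
\[
p\E\eta\leq\E\min(p_0,p_1)+\E|p'-p|\leq\sqrt{\E p_0p_1}+\sqrt{\E(p'-p)^2}\leq\varepsilon p .
\]
So we can fix deterministic answers $\lambda(C,g)$ that disagree with Bob's with probability at most $\varepsilon$. Define
\[
P^C_\lambda=\sum_{g|t=f_0,\ \lambda(C,g)=\lambda}E^{t[C]}_g,\qquad
P^x_b=\sum_{g'|t=f_0,\ b(x,g')=b}E^{t[x]}_{g'} .
\]
These are measurements in $e\M e$. For an incidence $(C,x)$, the product $E^{t[C]}_gE^{t[x]}_{g'}$ equals $E^{t[C]}_g$ if $g|t[x]=g'$ and is zero otherwise. Hence the value of this strategy is the probability that the answers agree, which is at least $1-\varepsilon$.
\end{proof}

Call an induced substructure $\A_0$ of $\A$ \emph{extendable} if for all $a,a'\in A_0$, equal or not, some tuple of $R^\A$ begins with $a,a'$. Such tuples will serve as commutativity gadgets in the sense of~\cite{Ji13}.

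\begin{theorem}\label{thm:criterion}
Let $\A$ and $\B$ have arity $r$. Suppose that $\A_0$ is an extendable substructure of $\A$ and that the polymorphisms of $(\A_0,\B)$ have a selector. Then from a system $\Phi$ and a rational $\varepsilon\in(0,1]$ one can compute an integer $K$ and an $r$-uniform hypergraph $\HH$ such that, for every tracial algebra $\M$:
\begin{enumerate}
\item if $\Phi$ has a perfect strategy in $\M$, then there is an $\M^{\otimes K}$-homomorphism from $\HH$ to $\A$;
\item if there is an $\M$-homomorphism from $\HH$ to $\B$, then $\Phi$ has a strategy of value at least $1-\varepsilon$ in a corner of $\M$.
\end{enumerate}
In particular, $\QPCSP(\A,\B)$ is $\RE$-hard.
\end{theorem}
\begin{proof}
Take $K$ from Lemma~\ref{lem:repetition}, using the parameters $(\ell,\gamma)$ of the selector. The \emph{cloud} of a node $t$ consists of the \emph{points} $(t,X)$ with $X\in A_0^{L(t)}$. For $t'\preceq t$ we identify $(t',X')$ with $(t,X'\circ\pi_{t,t'})$. Each cloud receives two kinds of tuples:
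\begin{itemize}
\item[(a)] $(X_1,\dots,X_r)$, whenever $(X_1(\sigma),\dots,X_r(\sigma))\in R^\A$ for all $\sigma\in L(t)$;
\item[(b)] $(X,Y,z_3,\dots,z_r)$ for every pair $X,Y$, including $X=Y$, where $z_3,\dots,z_r$ are new vertices.
\end{itemize}
The vertices of $\HH$ are these new vertices together with $|B|(r-1)+1$ copies of every point. The edges are the $r$-sets obtained from a tuple by replacing its points with distinct copies.

For the first claim, put $P^*_*=1$ and $P^t_\sigma=\bigotimes_jP^{t_j}_{\sigma_j}$ for $\sigma\in L(t)$. Give all copies of $(t,X)$ the measurement with projections $\sum_{X(\sigma)=a}P^t_\sigma$, for $a\in A$. As the strategy is perfect, $P^{t'}_{\sigma'}$ is the sum of $P^t_\sigma$ over $\pi_{t,t'}(\sigma)=\sigma'$. So identified points receive the same measurement. For a tuple of kind (b), extendability provides maps $Z_3,\dots,Z_r\colon L(t)\to A$ such that $(X,Y,Z_3,\dots,Z_r)$ lies in $R^\A$ at every $\sigma$. We give the new vertices the corresponding measurements. On each edge, all measurements are now functions of the single measurement $P^t$, and every outcome yields a tuple of $R^\A$.

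For the second claim, note that any two distinct copies of points of one cloud lie in a common edge of kind (b). So all their measurements commute. Order $B$ arbitrarily. Define the measurement $F_{t,X}$ of a point by measuring all its copies and returning the least value that occurs at least $r$ times. This depends only on the point, so it respects the identifications. For $f\colon A_0^{L(t)}\to B$ put
\[
E^t_f=\prod_XF_{t,X,f(X)} .
\]
Suppose that $E^t_f\neq0$. Then some joint outcome of all the copies, with nonzero projection, gives rise to $f$. For a tuple of kind (a), this outcome has distinct copies with the values $f(X_1),\dots,f(X_r)$, and these copies form an edge. Hence $f$ is a polymorphism of $(\A_0,\B)$.

Let $\FF_t$ be the set of polymorphisms on $L(t)$, let $f|t'$ be the minor of $f$ along $\pi_{t,t'}$, and take $\nu_f$ from the selector. The identifications give $E^{t'}_{f'}=\sum_{f|t'=f'}E^t_f$. We thus have an $(\ell,\gamma)$-coherent decoding, and Lemma~\ref{lem:repetition} applies.

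Finally, tensor powers of finite-dimensional algebras are finite-dimensional, and corners of embeddable algebras are embeddable. So $\RE$-hardness follows from Lemma~\ref{lem:system}.
\end{proof}

\subsection{Hardness of quantum nonmonochromatic colouring}

It remains to construct selectors. The next two lemmas, and Lemma~\ref{lem:boostcf} below, are the argument of~\cite{NVWZ25}.

Let $f\colon A^L\to B$, where $\{0,1\}\subseteq A$ and $|B|=c\geq2$. For $R\subseteq L$, write $f(R)$ for the value of $f$ on the indicator function of $R$. A set $S\subseteq L$ \emph{avoids} $T\subseteq B$ if $f(R)\notin T$ for all $R\supseteq S$. We say that $f$ is \emph{boostable} if the following holds for all $s$ and $T$. Whenever $S_0,\dots,S_c$ are pairwise disjoint, possibly empty sets of size at most $s$ that avoid $T$, some set of size at most $cs+c$ avoids $T\cup\{b\}$ for some $b\notin T$.

\begin{lemma}\label{lem:selector}
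If all polymorphisms of $(\A,\B)$ are boostable, then they have a selector.
\end{lemma}
\begin{proof}
Put $s_0=0$ and $s_{h+1}=cs_h+c$. The \emph{level} of $f$ is the largest $h$ such that some set of size at most $s_h$ avoids $h$ colours. Call all such sets \emph{good}. No set avoids $f(L)$, so $h\leq c-1$. By the maximality of $h$, there are no $c+1$ pairwise disjoint good sets that avoid the same $h$ colours. In particular the empty set is not good, and so $h\geq1$.

Let $\sel(f)$ be the union of a maximal family of disjoint good sets. It is nonempty, it meets every good set, and its size is at most $d=c2^cs_c$. Let $\nu_f$ be uniform on $\sel(f)$.

A chain of $c$ polymorphisms has two members $f$ and $f^\pi$ of the same level. Since $f^\pi(R)=f(\pi^{-1}(R))$, the image under $\pi$ of a good set of $f$ is a good set of $f^\pi$. Hence $\pi(\sel(f))$ meets $\sel(f^\pi)$, and $\nu$ is a $(c,d^{-2})$-selector.
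\end{proof}

\begin{lemma}\label{lem:boostnae}
Every polymorphism $f$ of $(\NAE^3_2,\NAE^3_c)$ is boostable.
\end{lemma}
\begin{proof}
Let $R=L\setminus(S_0\cup\dots\cup S_c)$. Colour each $P\subseteq R$ with a value that occurs at least twice among $f(S_0\cup P),\dots,f(S_c\cup P)$. Lemma~\ref{lem:kneser} gives disjoint $P,Q\subseteq R$ of the same colour $b$ that cover all but at most $c$ elements of $R$. Choose $i\neq j$ with $f(S_i\cup P)=f(S_j\cup Q)=b$. Then $b\notin T$.

Let $S$ be the complement of $S_i\cup P\cup S_j\cup Q$ in $L$. It has size at most $cs+c$. It contains one of the remaining sets $S_m$, so it avoids $T$. If $Y\supseteq S$, then every element of $L$ lies in one or two of the sets $S_i\cup P$, $S_j\cup Q$, and $Y$. Therefore $f(Y)\neq b$.
\end{proof}

\thmnae*
\begin{proof}
By repeating an entry, every polymorphism of $(\NAE^r_2,\NAE^r_c)$ is a polymorphism of $(\NAE^3_2,\NAE^3_c)$. So Lemmas~\ref{lem:selector} and~\ref{lem:boostnae} give a selector. Any pair $a,a'$ extends to the tuple $(a,a',1-a,\dots,1-a)$. Apply Theorem~\ref{thm:criterion} with $\A_0=\A=\NAE^r_2$.
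\end{proof}

\corapprox*
\begin{proof}
An algorithm as in the first claim would decide the halting problem, by Theorem~\ref{thm:nae} with $c=\max(2,g(1),g(2))$.

For the second claim, the hypergraphs with $\chi_{qc}>2$ are those whose $2$-colouring game has commuting-operator value below $1$. This set is recursively enumerable~\cite{NPA08}. In the reduction of Theorem~\ref{thm:nae}, no halting machine is sent into this set. If every non-halting machine were, halting would be decidable. So some non-halting machine yields a hypergraph with $\chi_{qc}=2$ and $\chi_{qa}>c$.
\end{proof}

\subsection{Hardness of quantum conflict-free and linearly-ordered colouring}

\begin{lemma}\label{lem:boostcf}
For $r\geq4$, every polymorphism $f$ of $(\LO^r_3,\CF^r_c)$ is boostable.
\end{lemma}
\begin{proof}
Write $1_P$ for the indicator function of $P$. Lemma~\ref{lem:kneser} gives disjoint $P,Q\subseteq L$ with $f(2\cdot1_P)=f(2\cdot1_Q)$ such that $S=L\setminus(P\cup Q)$ has at most $c$ elements. Some $S_i$ is disjoint from $S$. Put $b=f(S_i)$, so that $b\notin T$.

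Let $Y\supseteq S$. The tuple $(2\cdot1_P,\,2\cdot1_Q,\,1_Y,\,1_{S_i},\dots,1_{S_i})$ has a unique maximum at every element of $L$. If $f(Y)=b$, then every value in the image of this tuple under $f$ would occur at least twice, which is impossible. So $S\cup S_i$ avoids $T\cup\{b\}$, and its size is at most $s+c$.
\end{proof}

\thmcf*
\begin{proof}
For $r=3$ we have $\CF^3_k=\NAE^3_k$, so Theorem~\ref{thm:nae} applies. In the other cases we use Theorem~\ref{thm:criterion} with $\B=\CF^r_c$.

Let $\A=\CF^r_k$ with $r\geq4$ and $k\geq3$, and take $A_0=\{0,1,2\}$. A pair $a,a'$ extends to $(a,a',a'',a,\dots,a)$, where $a''\notin\{a,a'\}$. Every tuple of $\LO^r_3$ is a tuple of $\A_0$, so Lemmas~\ref{lem:selector} and~\ref{lem:boostcf} give a selector.

Let $\A=\A_0=\CF^r_2$ with $r\geq5$. A pair $a,a'$ extends to a not-all-equal triple. Such a triple extends to a tuple of $\A$ by appending $r-3\geq2$ copies of its majority value. So $\A_0$ is extendable. The same padding shows, as in~\cite{NVWZ25}, that every polymorphism of $(\A_0,\B)$ is a polymorphism of $(\NAE^3_2,\NAE^3_c)$: the unique value in the image cannot be among the appended ones. So Lemmas~\ref{lem:selector} and~\ref{lem:boostnae} give a selector.

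Finally, let $\A=\LO^r_k$ with $r,k\geq4$, and take $\A_0=\LO^r_3$. A pair $a,a'$ extends to $(a,a',3,0,\dots,0)$, and Lemmas~\ref{lem:selector} and~\ref{lem:boostcf} give a selector. Every tuple of $\LO^r_c$ is a tuple of $\CF^r_c$, so $\HH\not\to_{qa}\CF^r_c$ implies $\HH\not\to_{qa}\LO^r_c$.
\end{proof}

\subsection{Extending hardness to a classically tractable template}

For $\ODD$ we start from linear equations and replace long codes with Hadamard codes.

\begin{theorem}[\cite{LIN26}]\label{thm:lin}
There is a constant $\delta>0$ such that a linear system game over $\mathbb{F}_2$ with the following properties can be computed from a Turing machine. If the machine halts, the game has a perfect finite-dimensional strategy. Otherwise, its quantum value is at most $1-\delta$.
\end{theorem}

A strategy of value at least $1-\varepsilon$ on $m$ incidences has error at most $m\varepsilon$ on each of them. So the distribution of questions only affects the choice of $\varepsilon$. Hence Lemma~\ref{lem:system} holds with a system $\Phi$ of linear equations. For such a system, every $L(t)$ is an affine space over $\mathbb{F}_2$ and every $\pi_{t,t'}$ is affine.

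Let $\Aff(L)$ be the vector space of affine functions from an affine space $L$ to $\mathbb{F}_2$. An \emph{affine polymorphism} is a $c$-colouring of $\Aff(L)$ with no monochromatic solution of $X+Y+Z+W=1$. Minors are taken along affine maps, and selectors are defined as before. The next proof uses the Fourier calculation familiar from four-query colouring tests~\cite{GHS02,Hol02}.

\begin{lemma}\label{lem:affine}
Affine polymorphisms have a $(c+1,c^{-4})$-selector.
\end{lemma}
\begin{proof}
For each $f$, choose a most frequent colour and let $S$ be the indicator function of its class. The Fourier coefficients of $S$ are indexed by linear functionals $\alpha$ on $\Aff(L)$. The functionals with $\alpha(1)=1$ are exactly the evaluations $\alpha_\sigma$ at points $\sigma\in L$. By Parseval's identity there is a distribution with $\nu_f(\sigma)\geq\widehat S(\alpha_\sigma)^2$ for all $\sigma$.

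In a chain of $c+1$ members, some $f$ and $f^\pi$ have the same chosen colour. Let $S$ and $S'$ be their indicator functions and put $\varphi(X)=X\circ\pi$, so that $S'=S\circ\varphi$. As there is no monochromatic solution,
\[
0=\E_{X,Y,Z}S'(X)S'(Y)S(Z)S\bigl(Z+\varphi(X+Y)+1\bigr)
=\sum_\alpha(-1)^{\alpha(1)}\widehat S(\alpha)^2\,\widehat{S'}(\alpha\circ\varphi)^2 .
\]
The terms with $\alpha(1)=0$ are nonnegative, and the term with $\alpha=0$ is at least $c^{-4}$. Since $\alpha_\sigma\circ\varphi=\alpha_{\pi(\sigma)}$, we obtain $\sum_\sigma\nu_f(\sigma)\nu_{f^\pi}(\pi(\sigma))\geq c^{-4}$.
\end{proof}

\thmodd*
\begin{proof}
Take a linear system from Theorem~\ref{thm:lin}. Run the construction of Theorem~\ref{thm:criterion} with $\A_0=\A=\ODD$ and $\B=\NAE^4_c$, but keep only the points $(t,X)$ with $X\in\Aff(L(t))$. The identifications preserve this set of points. The structure $\ODD$ is extendable, so the proof of the first claim is unchanged. In the proof of the second claim, the outcomes $f$ are now affine polymorphisms, and Lemma~\ref{lem:affine} supplies the selector.

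The statement for conflict-free colourings follows because $\CF^4_2=\ODD$ and every tuple of $\CF^4_c$ is a tuple of $\NAE^4_c$.
\end{proof}

\end{document}
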